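\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\Sec}{\mathscr S}
\newcommand{\G}{\mathbf G}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\eps}{\varepsilon}

\title{Mordell--Weil groups of generic abelian varieties\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

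\begin{document}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field, $N\geq 3$ an integer invertible in $k$, and $A$ the generic principally polarized abelian variety of dimension $g$ with level $N$ structure. It is defined over the function field $K$ of the Siegel moduli space $\mathcal A_{g,N}$ over $k$. For $k=\mathbb C$ and $g=1$, Shioda \cite{Sh1} proved that $A(K)$ consists of the $N$-torsion points. His conjecture that the same holds in every dimension was proved by Silverberg \cite{Si}, and Mok and To \cite{MT} extended the finiteness to Kuga families without fixed part. Since $N$ is arbitrary, these theorems say that no point of infinite order becomes rational when all the torsion points are adjoined to $K$.

In characteristic $p>0$ this is false for $g=1$: if $N=4$ and $p\equiv 3 \pmod 4$, the group $A(K)$ has rank two \cite{Sh2}. For $g\geq 2$ and levels prime to $p$, finiteness can still be deduced from characteristic zero.\footnote{The group $A(K)\otimes\qq_\ell$ embeds in $H^1(\mathcal A_{g,N},V_\ell A)$. By the smooth compactifications of \cite{FC} this is the first cohomology of a congruence subgroup of $\mathrm{Sp}_{2g}(\zz)$, which vanishes. We do not claim this case as new, and we do not use it.} The points of $p$-power order lead instead to the tower of Igusa varieties, which is wildly ramified along the non-ordinary locus, and that comparison no longer applies. Ulmer \cite{Ul} studied the universal elliptic curve over Igusa curves. We know of no corresponding result in higher dimension.

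We prove that the analogue of Shioda's conjecture holds in characteristic $p$, for every $p$, every $g\geq 2$ and all levels. If $K_n$ is the function field of the Igusa variety of level $p^n$ over $\mathcal A_{g,N}$, then the Frobenius twists of $A$ satisfy
\[
A^{(p^m)}(K_n)\cong(\zz/N\zz)^{2g}\times(\zz/p^{\min(m,n)}\zz)^g\qquad (m,n\geq 0).
\]
In particular $A$ has no point of infinite order over the perfect closure of the field generated by its torsion. The last assertion also holds for polarizations of any degree (Corollary \ref{cor.pol}). It holds as well for Hilbert--Siegel, hermitian and quaternionic families of higher rank, with no condition on $p$ (Theorem \ref{thm.main} and Example \ref{ex.data}).

The first section constructs many modular curves through one ordinary point of the moduli space, and the second lets the Hecke operators act on sections. In the third section we show, by means of reflections, that every section is torsion along these curves. The last section contains the conclusions. The way we pass from the curves to the whole space uses two ideas of Chai: the action of the stabilizer of a point on its deformation space \cite{C1}, and the substitution of high Frobenius powers in a power series \cite{C2}.

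\section{Moduli of ordinary abelian varieties}

From now on $k$ is algebraically closed of characteristic $p>0$, and $N\geq 3$ is prime to $p$.

\begin{definition}\label{def.datum}
A \emph{datum} consists of:
\begin{itemize}
\item a nonzero $\qq$-vector space $W$ of finite dimension $d$, with a positive definite symmetric form $(\ ,\ )$;
\item a subalgebra $D\subset\End(W)$ stable under the adjoint $a\mapsto a^*$;
\item a lattice $\Lambda\subset W$ on which the form is integral, and a $*$-stable order $\mathcal O\subset D$ preserving $\Lambda$.
\end{itemize}
The $D$-module $W$ is semisimple, because the orthogonal of a submodule is a submodule. The datum has \emph{higher rank} if every simple submodule of $W$ occurs in $W$ at least twice.
\end{definition}

We fix a datum and write $D'=\End_D(W)$. This algebra is also stable under $*$.

\subsection{The moduli space}

An \emph{$\mathcal O$-variety} over a $k$-scheme is an abelian scheme $A$ of relative dimension $d$, with a polarization $\lambda\colon A\to A^t$ and an action of $\mathcal O$ such that $a^t\lambda=\lambda a^*$. Two $\mathcal O$-varieties are \emph{isogenous} if there is a quasi-isogeny between them that respects the polarizations and the actions. If $E$ is an elliptic curve, then $E\otimes\Lambda$ is an $\mathcal O$-variety, polarized by the form on $\Lambda$.

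Fix an ordinary elliptic curve $E_0$ over $k$ that is defined over $\overline{\mathbb F}_p$. Put $A_0=E_0\otimes\Lambda$, with polarization $\lambda_0$, and choose a basis of $A_0[N]$. The $\mathcal O$-varieties with a polarization of degree $\deg\lambda_0$ and a basis of the $N$-torsion have a quasi-projective fine moduli scheme over $k$.\footnote{The construction in \cite{Ko} \S5 applies. The assumptions on $p$ made there serve to prove smoothness, which is not asserted here.} Let $X$ be its ordinary locus with the reduced structure, and $Z$ the connected component of $X$ containing $A_0$. The universal $\mathcal O$-variety and its pull-backs are denoted by $A$.

\begin{example}\label{ex.data}
The \emph{Siegel datum} is $\mathcal O=\zz$, $\Lambda=\zz^g$, with the standard form. Here $Z$ is the ordinary locus of $\mathcal A_{g,N}$. More generally, let $D$ be a division algebra with a positive involution, and let $W=D^g$ with the form $\sum\mathrm{tr}(x_iy_i^*)$. A totally real field $D$ gives Hilbert--Siegel varieties, a CM field gives unitary modular varieties of signature $(g,g)$, and $D$ may also be a totally definite or totally indefinite quaternion algebra. These data have higher rank exactly when $g\geq 2$.
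\end{example}

\subsection{Serre--Tate coordinates}

We recall \cite{Ka}, Theorem 2.1. Let $B_0$ be an ordinary abelian variety over $k$, and $T_pB_0$ the $p$-adic Tate module of $B_0(k)$. Let $R$ be a complete noetherian local $k$-algebra with residue field $k$. Formal deformations $B$ of $B_0$ over $R$ correspond bijectively to $\zz_p$-bilinear maps
\[
q_B\colon T_pB_0\times T_pB_0^t\to 1+\mathfrak m_R .
\]
The dual deformation corresponds to the transposed map. A homomorphism $f\colon B_0\to B_0'$ lifts to deformations $B$, $B'$ if and only if
\begin{equation}\label{eq.lift}
q_B(x,f^ty)=q_{B'}(fx,y)\quad\text{for all }x,y .
\end{equation}
The formal group of $B$ is a power of $\widehat{\mathbb G}_m$.

\begin{lemma}\label{lem.smooth}
The completion of $X$ at any closed point is a formal torus. In particular $X$ is smooth.
\end{lemma}
\begin{proof}
By (\ref{eq.lift}), the completion of the moduli scheme is the common kernel of some characters of a formal torus. Its ring is therefore a completed group algebra $k[[P]]$, with $P$ a finitely generated $\zz_p$-module. The local rings of $X$ are reduced and excellent, so their completions are reduced. The reduced quotient of $k[[P]]$ is $k[[P/P_{\mathrm{tors}}]]$.
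\end{proof}

Let $T$ be the completion of $X$ at $A_0$, and $X_*(T)$ its $\zz_p$-module of cocharacters. A generator of $T_pE_0$ identifies $T_pA_0\otimes\qq$ with $W_p=W\otimes\qq_p$, and $\lambda_0$ identifies $T_pA_0^t\otimes\qq$ with the same space. By (\ref{eq.lift}), $X_*(T)$ is a lattice in the space of symmetric forms $b$ on $W_p$ satisfying $b(ax,y)=b(x,a^*y)$ for $a\in D$. Writing $b(x,y)=(hx,y)$ and $D'_p=D'\otimes\qq_p$, we obtain
\[
X_*(T)\otimes\qq=J:=\{h\in D'_p\mid h^*=h\}.
\]
Evaluating a cocharacter $h$ at $1+t$ gives a morphism $c_h\colon\Spec k[[t]]\to X$. Let $A_h$ be the corresponding $\mathcal O$-variety. The identity of $D'$ is a cocharacter, and $A_1=\mathcal E\otimes\Lambda$, where $\mathcal E$ is the deformation of $E_0$ with parameter $1+t$. This is the universal deformation in characteristic $p$, so $j(\mathcal E)\notin k$.

\begin{proposition}\label{prop.curves}
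The set of $h\in X_*(T)$ such that $A_h$ is isogenous to $\mathcal E\otimes\Lambda$ is dense in a neighbourhood of $1$.
\end{proposition}
\begin{proof}
The algebra $L=\End(E_0)\otimes\qq$ is an imaginary quadratic field in which $p$ splits. The commutant of $D$ in $\End(A_0)\otimes\qq$ is $C=L\otimes D'$. Its Rosati involution $\dagger$ is the tensor product of complex conjugation and $*$. Hence
\[
C\otimes\qq_p=D'_p\times D'_p,\qquad (a,b)^\dagger=(b^*,a^*).
\]
We order the factors so that $\gamma\in C$ acts on $W_p$ through its first component $\gamma_1$.

Suppose that $\gamma^\dagger\gamma=1$ and that $h=\gamma_1^*\gamma_1$ lies in $X_*(T)$. We have $\gamma^t\lambda_0=\lambda_0\gamma^{-1}$ and $(hx,\gamma_1^{-1}y)=(\gamma_1x,y)$. By (\ref{eq.lift}), a nonzero integer multiple of $\gamma$ lifts to a formal homomorphism $A_h\to A_1$, which is algebraic by Grothendieck's existence theorem. Thus $\gamma$ lifts to a quasi-isogeny. It respects the polarizations and the actions, because it does so on the special fibre.

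If $z\in C$ and $z^\dagger=-z$, then $1-z$ is invertible by the positivity of $\dagger$, and $\gamma=(1+z)(1-z)^{-1}$ satisfies $\gamma^\dagger\gamma=1$. The skew elements of $C\otimes\qq_p$ are the pairs $(a,-a^*)$. So the components $a=z_1$ of the skew elements of $C$ are dense in $D'_p$. Near $a=0$,
\[
\gamma_1^*\gamma_1=1+2(a+a^*)+\text{terms of higher order}
\]
is an analytic function of $a$ with values in $J$, and its differential at $0$ is surjective. It therefore maps each small neighbourhood of $0$ onto a neighbourhood of $1$. Since $X_*(T)$ is open in $J$, the assertion follows.
\end{proof}

The next lemma says that these curves are dense in $T$. It is an elementary case of the argument in \cite{C2}.

\begin{lemma}\label{lem.dense}
Let $f$ be a function on $T$. If $c_h^*f=0$ for all $h$ in a dense subset of a nonempty open subset of $X_*(T)$, then $f=0$.
\end{lemma}
\begin{proof}
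Each coefficient of $c_h^*f$ is a locally constant function of $h$. Hence $c_h^*f=0$ on a whole coset $h_0+p^aX_*(T)$. Take a basis $h_1,\dots,h_r$ of $X_*(T)$ and put
\[
\Phi(t_0,\dots,t_r)=f\bigl(h_0(1+t_0)\cdots h_r(1+t_r)\bigr).
\]
Since $(1+t)^{p^n}=1+t^{p^n}$, we have $\Phi(t,t^{p^{n_1}},\dots,t^{p^{n_r}})=0$ whenever all $n_i\geq a$. A nonzero power series is divisible by only finitely many of the irreducible elements $t_r-t_0^{p^n}$, so it stays nonzero after the substitution $t_r=t_0^{p^n}$ for large $n$. Eliminating $t_r,\dots,t_1$ in turn shows that $\Phi=0$. Setting $t_0=0$ gives $f=0$.
\end{proof}

\section{Frames}

In this section $v$ runs over all prime numbers, including $p$, and $S$ is a quasi-compact perfect $k$-scheme. The construction is that of the perfect Igusa varieties of Caraiani and Scholze (\cite{CS} \S4.3), with infinite level at every prime. We give the short proofs, since we impose no condition on $p$.

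\begin{definition}
A \emph{frame} on an $\mathcal O$-variety $(B,\lambda)$ over $S$ is a family of $\mathcal O$-linear isomorphisms
\[
\eta_v\colon A_0[v^\infty]_S\to B[v^\infty]
\]
under which $\lambda$ pulls back to $\lambda_0$. We write $\I(S)$ for the set of isomorphism classes of framed $\mathcal O$-varieties over $S$.
\end{definition}

\subsection{The Igusa tower}

Let $M=M'p^n$ be a multiple of $N$, with $p\nmid M'$. For an ordinary abelian scheme $B$, let $\gr B[M]$ be the product of $B[M']$, the multiplicative part of $B[p^n]$, and the \'etale quotient of $B[p^n]$. Let $Y_M\to X$ be the scheme of isomorphisms $\gr A_0[M]\to\gr A[M]$ that respect the three factors, the action of $\mathcal O$, the polarization and the basis of the $N$-torsion. It is finite \'etale over $X$, possibly empty over some components. Hence it is smooth.

\begin{lemma}\label{lem.tower}
The functor $\I$ is represented by $\varprojlim_M Y_M^{\perf}$. The relative Frobenius maps $F^m\colon A\to A^{(p^m)}$ identify $A(\I)$ with $\varinjlim_{M,m}A^{(p^m)}(Y_M)$.
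\end{lemma}
\begin{proof}
A framed $\mathcal O$-variety $B$ is ordinary, its polarization has degree $\deg\lambda_0$, and it inherits a basis of $B[N]$. Over a perfect scheme the connected-\'etale sequence of $B[p^n]$ splits uniquely, so $B[M]=\gr B[M]$. This proves the first assertion. The second follows because $A$ is of finite presentation, the transition maps are affine, and $F^m$ is bijective on points with values in a perfect scheme.
\end{proof}

Let $\I_1$ denote the scheme $\I$ for the Siegel datum with $g=1$. It classifies framed elliptic curves. Its finite levels are the ordinary Igusa curves with symplectic level structure, which are \emph{connected} by Igusa's theorem (\cite{Ig}; \cite{KM} 12.6).

\subsection{The action of quasi-isogenies}

A \emph{rational frame} is defined like a frame, except that the $\eta_v$ are quasi-isogenies, and are isomorphisms for almost all $v$.

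\begin{lemma}\label{lem.rational}
The set $\I(S)$ is also the set of abelian schemes over $S$, taken up to isogeny, with a $\qq$-polarization, a compatible action of $D$ and a rational frame. Here two objects are identified if a quasi-isogeny carries all the data of one to those of the other.
\end{lemma}
\begin{proof}
Given such an object $B$, there is a quasi-isogeny $B\to B'$, unique up to isomorphism, whose composites with all the $\eta_v$ are isomorphisms. Indeed, choose $n\geq1$ such that all $n\eta_v^{-1}$ are isogenies. Take for $B'$ the quotient of $B$ by their kernels, and divide the projection by $n$. The polarization and the elements of $\mathcal O$ are homomorphisms on every $B'[v^\infty]$, hence on $B'$. So $B'$ is a framed $\mathcal O$-variety.
\end{proof}

Let $\G$ be the group of rational frames of $A_0$ over $k$. It is a restricted product of groups $\G_v$, and it acts on $\I$ on the right by $\eta\mapsto\eta g$. In the description of Lemma \ref{lem.rational} this action leaves the abelian scheme unchanged. Hence $\G$ acts on the $\qq$-vector space
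\[
\Sec=A(\I)\otimes\qq\qquad\text{by}\qquad (gs)(x)=s(xg).
\]
A section defined over $Y_M$ is fixed by every frame of $A_0$ that is the identity on $A_0[M]$. So each element of $\Sec$ has an open stabilizer.

An element $w\in D'$ with $w^*w=1$ defines a quasi-isogeny of $A_0$ respecting $\lambda_0$ and $D$. We write $w_v\in\G$ for the element equal to $w$ at $v$ and to the identity at all other primes. If $w$ tends to $1$ in the $v$-adic topology, then $w_v$ tends to $1$. The elements $(-1)_v$ are central, so the subspaces
\[
\Sec_v=\{s\in\Sec\mid (-1)_v\,s=-s\}
\]
are stable under $\G$.

\begin{lemma}\label{lem.signs}
We have $\Sec=\sum_v\Sec_v$.
\end{lemma}
\begin{proof}
The profinite group $\prod_v\{\pm1\}\subset\G$ acts with open stabilizers. So $\Sec$ is a sum of eigenspaces for characters, each of which is a finite product of local signs. The automorphism $-1$ of $B$ identifies $(B,\eta)$ with $(B,-\eta)$. Hence the element equal to $-1$ at every prime acts on $\Sec$ as $-1$. Every character that occurs is therefore nontrivial on some $(-1)_v$.
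\end{proof}

\section{Sections along powers of an elliptic curve}

Throughout this section $\Omega$ is an algebraically closed extension of $k$, and $E$ is an elliptic curve over $\Omega$ with $j(E)\notin k$. The curve $E$ is ordinary, so it has a frame. We choose one and call the resulting point $\tau\in\I_1(\Omega)$. It induces a frame on $E\otimes\Lambda$, hence a point $x_\tau\in\I(\Omega)$. Consider the evaluation map
\[
\rho\colon\Sec\to E(\Omega)\otimes_\zz W,\qquad s\mapsto s(x_\tau).
\]
Our aim is to prove that $\rho=0$ when the datum has higher rank.

\subsection{Reflections}

By a \emph{reflection} we mean an element $\eps\in D'$ with $\eps^*=\eps$ and $\eps^2=1$. Its eigenspaces $W_+$ and $W_-$ are orthogonal $D$-submodules. Put $\Lambda_\pm=\Lambda\cap W_\pm$. For a second framed elliptic curve $\tau'=(E',\eta')$, the $\mathcal O$-variety
\[
(E\otimes\Lambda_+)\times(E'\otimes\Lambda_-)
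\]
has a rational frame. By Lemma \ref{lem.rational} this defines a morphism $\phi_\eps\colon\I_{1,\Omega}\to\I$. The inclusion $\Lambda_+\oplus\Lambda_-\subset\Lambda$ gives
\begin{equation}\label{eq.phi}
\phi_\eps(\tau)=x_\tau,\qquad \phi_\eps\bigl(\tau(-1)_v\bigr)=x_\tau\,\eps_v .
\end{equation}

\begin{lemma}\label{lem.constant}
For $s\in\Sec$, the component of $s(\phi_\eps(\tau'))$ in $E(\Omega)\otimes W_+$ does not depend on $\tau'\in\I_1(\Omega)$.
\end{lemma}
\begin{proof}
A nonzero multiple of this component is given by a morphism $\I_{1,\Omega}\to E\otimes\Lambda_+$. After composition with a power of Frobenius, each of its coordinates comes from a morphism $I_\Omega\to E^{(p^m)}$, where $I$ is an Igusa curve over $k$. The curve $I$ is smooth and connected. If one of these morphisms were not constant, $E$ would be an isogeny factor of the Jacobian of the completion of $I_\Omega$. It would then be isogenous to an elliptic curve defined over $k$, contrary to $j(E)\notin k$.
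\end{proof}

\begin{lemma}\label{lem.reflection}
For every reflection $\eps$ and every $s\in\Sec_v$ we have $\rho(\eps_vs)=\eps\,\rho(s)$.
\end{lemma}
\begin{proof}
By (\ref{eq.phi}) and Lemma \ref{lem.constant}, $\rho(\eps_vs)$ and $\rho(s)$ have the same component in $E(\Omega)\otimes W_+$. The same argument for the reflection $-\eps$ shows that $\rho((-\eps)_vs)$ and $\rho(s)$ have the same component in $E(\Omega)\otimes W_-$. Finally $(-\eps)_vs=-\eps_vs$, because $s\in\Sec_v$.
\end{proof}

\subsection{Vanishing of the evaluation map}

The left side of the identity in Lemma \ref{lem.reflection} is $v$-adically locally constant in $\eps$, while the right side is linear in $\eps$. In higher rank there are enough reflections for this to force $\rho(s)=0$.

\begin{lemma}\label{lem.fixed}
Suppose that the datum has higher rank. Let $U$ be a neighbourhood of $1$ in $D'\otimes\qq_v$. No nonzero vector of $W$ is fixed by all the products of two reflections that lie in $U$.
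\end{lemma}
\begin{proof}
The vectors fixed by all these products form a $D$-submodule. Suppose that it contains a simple submodule $W_0$. By the higher rank hypothesis there is an injective $D$-linear map $\psi\colon W_0\to W_0^\perp$. For $c\in\qq$ let
\[
W_c=\{x+c\,\psi(x)\mid x\in W_0\},
\]
and let $\eps_c$ be the reflection with $+1$ eigenspace $W_c$. The matrix of $\eps_c$ is a rational function of $c$ that is regular at $0$, since the Gram matrix of $W_0$ is invertible. Hence $\eps_0\eps_c\in U$ when $c\neq0$ is $v$-adically small. For $x\in W_0$ we then have $\eps_0\eps_cx=x$, so $\eps_cx=\eps_0x=x$. Thus $W_0\subset W_c$, whereas $W_0\cap W_c=0$.
\end{proof}

\begin{proposition}\label{prop.torsion}
Suppose that the datum has higher rank. Let $x\in\I(\Omega)$ be a point whose $\mathcal O$-variety is isogenous to $E\otimes\Lambda$. Then every section of $A$ over $\I$ takes a torsion value at $x$.
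\end{proposition}
\begin{proof}
We first show that $\rho=0$. By Lemma \ref{lem.signs} it suffices to consider $s\in\Sec_v$. Choose a neighbourhood $U$ of $1$ in $D'\otimes\qq_v$ such that $w_vs=s$ for all $w\in D'\cap U$ with $w^*w=1$. Let $w=\eps\eps'\in U$ be a product of two reflections. Since $\eps'_vs\in\Sec_v$, two applications of Lemma \ref{lem.reflection} give
\[
\rho(s)=\rho(w_vs)=w\,\rho(s).
\]
Expand $\rho(s)$ in a basis of $E(\Omega)\otimes\qq$. Its coefficients are vectors of $W$ fixed by all such $w$, so they vanish by Lemma \ref{lem.fixed}.

The points $x$ and $x_\tau$ are given by two rational frames on $E\otimes\Lambda$. These differ by an element $g\in\G$, because the endomorphisms of the groups $A_0[v^\infty]$ over $\Omega$ are defined over $k$. Hence $s(x)=s(x_\tau g)=\rho(gs)=0$ for all $s\in\Sec$.
\end{proof}

\section{The Mordell--Weil group}

By Lemma \ref{lem.smooth} the component $Z$ is irreducible. Let $K$ be its function field, and let $K_\infty$ be the perfect closure of the field generated over $K$ by all the torsion points of $A(\overline K)$. Let $Z_M$ be the connected component of $Y_M$ containing the point $y_0$ given by $A_0$ with its identity frame. The maps $Z_{M'}\to Z_M\to Z$, for $M\mid M'$, are finite, \'etale and surjective.

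\begin{theorem}\label{thm.main}
Suppose that the datum has higher rank. Then $A^{(p^m)}(k(Z_M))$ is a torsion group for all $M$ and $m$. In particular every point of $A(K_\infty)$ has finite order.
\end{theorem}
\begin{proof}
Over the perfect closure of $k(Z_M)$ we have $A[M]\cong A_0[M]$. So $K_\infty$ is contained in the union of these perfect closures. For any field $L\supset K$, the map $F^m$ identifies $A(L^{1/p^m})$ with $A^{(p^m)}(L)$. Hence the second assertion follows from the first.

Let $s\in A^{(p^m)}(k(Z_M))$. As $Z_M$ is smooth, $s$ extends to a section over $Z_M$.\footnote{A rational section of an abelian scheme $B$ over a regular base is a line bundle on the generic fibre of $B^t$. It extends to the regular scheme $B^t$, and the extension is algebraically trivial on every fibre. Cf.\ \cite{BLR} \S8.4.} Extend it by zero on the other components of $Y_M$. By Lemma \ref{lem.tower} it defines a section of $A$ over $\I$.

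The completion of $Z_M$ at $y_0$ is $T$, so the morphisms $c_h$ lift to $Z_M$. Let $h$ belong to the set in Proposition \ref{prop.curves}. The geometric generic point of $c_h$ lifts to $\I$, and its $\mathcal O$-variety is isogenous to $\mathcal E\otimes\Lambda$ with $j(\mathcal E)\notin k$. By Proposition \ref{prop.torsion}, $c_h^*s$ has finite order.

In particular $s(y_0)$ has finite order. Replace $s$ by a nonzero multiple so that $s(y_0)=0$. The restriction of $s$ to $T$ is then a point of the formal group $\widehat{\mathbb G}_m^d$, say $(1+f_1,\dots,1+f_d)$. The group $1+tk[[t]]$ has no torsion, so $c_h^*f_i=0$ for all $i$ and all the $h$ just considered. By Proposition \ref{prop.curves} and Lemma \ref{lem.dense}, all $f_i$ vanish. Thus $s$ is zero on $T$, and hence on the integral scheme $Z_M$.
\end{proof}

\subsection{Principal polarizations}

We now take the Siegel datum. For $M=M'p^n$ the scheme $Y_M$ is the Igusa variety of level $p^n$ over the ordinary locus of $\mathcal A_{g,M'}$. It is a torsor under $\mathrm{GL}_g(\zz/p^n\zz)$, and it is irreducible (\cite{FC} V.7; \cite{C3}). So $Z_M=Y_M$. We put $K_n=k(Y_{Np^n})$.

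\begin{lemma}\label{lem.separable}
Let $P\in A(\overline K)$ have order $p^a$. Then $F^mP$ is separable over $K$ if and only if $a\leq m$.
\end{lemma}
\begin{proof}
If $a\leq m$, then $F^mP$ lies in the kernel of the Verschiebung $V^m$, which is \'etale.

Suppose that $a>m$. The ring of $T$ is a power series ring in the variables $q_{ij}-1$ with $i\leq j$, where $q_{ij}=q_{ji}$ are the Serre--Tate coordinates. Let $L\supset K$ be its field of fractions. Over this ring $A[p^a]$ is an extension of $(\zz/p^a\zz)^g$ by $\mu_{p^a}^g$. Its fibre over a class $(c_i)$ is the torsor of $p^a$-th roots of the elements $u_j=\prod_iq_{ij}^{c_i}$ (see \cite{Ka} \S2). For the class of $P$ some $c_i$ is prime to $p$, so $u_1$ is not a $p$-th power in $L$, nor in $L^\sep$. If $F^mP$ were separable over $K$, then $P$ would be defined over $(L^\sep)^{1/p^m}$. This would give $u_1$ a $p^{a-m}$-th root in $L^\sep$, a contradiction.
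\end{proof}

\begin{theorem}\label{thm.siegel}
For $g\geq2$ and all $m,n\geq0$,
\[
A^{(p^m)}(K_n)\cong(\zz/N\zz)^{2g}\times(\zz/p^{\min(m,n)}\zz)^g .
\]
\end{theorem}
\begin{proof}
The group is torsion by Theorem \ref{thm.main}, so it remains to compute Galois invariants. All the $Y_M$ are irreducible. Hence the absolute Galois group of $K_n$ acts on $T_\ell A$, for $\ell\neq p$, through the whole principal congruence subgroup of level $N$ in $\mathrm{Sp}_{2g}(\zz_\ell)$. Likewise it acts on $T_pA$ through the whole principal congruence subgroup of level $p^n$ in $\mathrm{GL}_g(\zz_p)$.

The transvections $x\mapsto x+N\langle x,y\rangle y$ show that the invariant points of order prime to $p$ are those killed by $N$. By Lemma \ref{lem.separable}, the $p$-primary torsion of $A^{(p^m)}(K^\sep)$ is $(\zz/p^m\zz)^g$. The elementary matrices with off-diagonal entry $p^n$ show that its invariant elements are those killed by $p^n$.
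\end{proof}

\subsection{Arbitrary polarizations}

\begin{corollary}\label{cor.pol}
Let $g\geq2$. Let $K'$ be the function field of an irreducible component of the moduli scheme over $k$ of $g$-dimensional abelian varieties with level $N$ structure and a polarization of any fixed degree. Let $A'$ be the generic abelian variety over $K'$, and $K'_\infty$ the perfect closure of the field generated by its torsion points. Then $A'(K'_\infty)$ is a torsion group.
\end{corollary}
\begin{proof}
By the theorem of Norman and Oort \cite{NO}, $A'$ is ordinary and $K'$ has transcendence degree $g(g+1)/2$ over $k$. Over $K'_\infty$ every $A'[v^\infty]$ comes from $k$. For $v=p$ this holds because the \'etale part is constant and the multiplicative part is isogenous to its dual. Choose symplectic bases of the rational Tate modules at the primes $v\neq p$, integral for almost all $v$, and a basis of $T_pA'$. These give $A'$ a rational frame for the Siegel datum, hence a point $x\in\I(K'_\infty)$.

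Let $\kappa\subset K'_\infty$ be the residue field of the image of $x$. It is perfect. The variety $A'$ is the quotient of $A_\kappa\otimes K'_\infty$ by a finite subgroup. Through the frame this subgroup comes from a subgroup of $A_0$, so it is defined over $\kappa$. Therefore $A'$ descends to $\kappa$ together with its polarization and all its torsion points. The moduli scheme is fine, so $K'\subset\kappa$, and then $\kappa=K'_\infty$.

Comparing transcendence degrees, we see that $x$ lies over the generic point of every $Y_M$. So $\kappa$ is the union of the perfect closures of the fields $k(Y_M)$. By Theorem \ref{thm.main} the group $A(\kappa)$ is torsion. Since $A'$ is isogenous to $A$ over $\kappa$, the same holds for $A'(K'_\infty)$.
\end{proof}

\begin{remark}
Shioda's example \cite{Sh2} shows that the higher rank hypothesis cannot be dropped from Theorem \ref{thm.main}. It was used only in Lemma \ref{lem.fixed}. When $W$ is a simple $D$-module the only reflections are $\pm1$, so our argument says nothing about Hilbert modular varieties. Nor does it apply to families that contain no member of the form $E\otimes\Lambda$, such as those over compact Shimura varieties.
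\end{remark}

\end{document}
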